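\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\diag}{\operatorname{diag}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bfm}{\mathbf{m}}
\newcommand{\eps}{\varepsilon}

\title{Defining equations for two-block ReLU pattern varieties\\ of arbitrary depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the defining ideal of every two-block ReLU pattern variety, for networks of any depth and any widths, with or without biases. Five families of minors generate the ideal, and the variety is normal and Cohen--Macaulay. This extends a theorem of Alexandr, Grillo, Holleben, Mont\'ufar and Yu on one hidden layer without biases. The number of blocks is optimal: for three activation patterns, rank bounds on block matrices need not cut out the pattern variety. For shallow networks with any number of patterns, we classify the overlaps of active neurons for which they always do.
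\end{abstract}

\section{Introduction}

\subsection{Overview}

Fixing which neurons of a ReLU network are active turns the network into an affine map. The maps obtained from several activation patterns depend on common weights, and the \emph{ReLU pattern variety} of Alexandr and Mont\'ufar~\cite{AM} records the resulting polynomial relations. Alexandr, Grillo, Holleben, Mont\'ufar and Yu~\cite[Theorem~1]{AGHMY} found its ideal for two patterns, one hidden layer and no biases. We remove the last two hypotheses, and we determine how far the first can be relaxed for shallow networks.

Consider an architecture $(n_0,\dots,n_L)$ with $L\ge2$ and a pair $\cA$ of activation patterns. In hidden layer $\ell$, let $a_\ell$ neurons be active in the first pattern alone, $b_\ell$ in the second alone, and $c_\ell$ in both. We delete the neurons that are never active, so that $n_\ell=a_\ell+b_\ell+c_\ell$. Put $d_\ell=a_\ell+b_\ell$ and, with all indices running over the hidden layers,
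\begin{equation}\label{eq:ranks}
\begin{gathered}
r_1=\min_\ell\,(a_\ell+c_\ell),\qquad r_2=\min_\ell\,(b_\ell+c_\ell),\qquad r_3=\sum_\ell d_\ell,\\
p=\min_\ell\Big(n_\ell+\sum_{j>\ell}d_j\Big),\qquad q=\min_\ell\Big(n_\ell+\sum_{j<\ell}d_j\Big).
\end{gathered}
\end{equation}
Write the two affine maps as $x\mapsto Xx+u$ and $x\mapsto Yx+v$, and set $z=u-v$. For networks without biases, the column $z$ is omitted everywhere.

\begin{theorem}\label{thm:main}
For every architecture and every pair $\cA$ of patterns, with or without biases, the prime ideal of the pattern variety $\cU_\cA$ is generated by
\begin{enumerate}
\item the $(r_1+1)$-minors of $X$;
\item the $(r_2+1)$-minors of $Y$;
\item the $(r_3+1)$-minors of $[X-Y\mid z]$;
\item the $(p+1)$-minors of $[X\mid Y\mid z]$;
\item the $(q+1)$-minors of $[X^\top\mid Y^\top]$.
\end{enumerate}
Moreover, $\cU_\cA$ is normal and Cohen--Macaulay, and it has rational singularities.
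\end{theorem}

For $L=2$ without biases, these are the generators of~\cite{AGHMY}, and the last assertion confirms the Cohen--Macaulay property suggested by computations in~\cite[Section~4.1]{AGHMY}.

The natural next statement would be that rank conditions describe pattern varieties with any number of blocks. Consider $k$ patterns in a shallow network without biases, with linear maps $M_1,\dots,M_k$. The \emph{type} of a neuron is the vector $v\in\{0,1\}^k$ that lists the patterns in which it is active. If $m_v$ neurons have type $v$, then for all matrices $\Theta_1,\dots,\Theta_k$ of a common size, the \emph{block rank inequality}
\begin{equation}\label{eq:block}
\rank\sum_{i=1}^k\Theta_i\otimes M_i\;\le\;\sum_v m_v\rank\sum_{i=1}^k v_i\Theta_i
\end{equation}
holds on the pattern variety. If $n_0,n_2\ge n_1$, equality is attained when the neurons contribute distinct diagonal matrix units. In that case~\eqref{eq:block} implies every valid rank bound on a matrix whose blocks are linear combinations of the $M_i$.

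Call five vectors a \emph{diamond} if they form two circuits of size three with one common element.

\begin{theorem}\label{thm:more}
For a set $S$ of nonzero vectors in $\{0,1\}^k$, the following are equivalent.
\begin{enumerate}
\item For every shallow network without biases and every $k$ patterns whose neuron types lie in $S$, the pattern variety is the solution set of the inequalities~\eqref{eq:block}.
\item Each connected component of the matroid of $S$ over $\CC$ is a single vector, a circuit of size three or four, or a diamond.
\end{enumerate}
If the second condition fails, then there is a counterexample to the first with $n_0=n_2\ge n_1$.
\end{theorem}

Failure occurs for every $k\ge3$, and for $k=3$ it occurs with five hidden neurons (Lemma~\ref{lem:three}). Section~6.1 of~\cite{AGHMY} asks which collections of patterns have a determinantal description. Theorem~\ref{thm:more} gives a set-theoretic answer, for descriptions by block ranks that hold for all multiplicities of the types.

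\subsection{Related work}

\subsubsection{ReLU pattern varieties}
For deep networks, \cite[Section~6.2]{AM} exhibits minors of $X$, $Y$ and $X-Y$ that vanish on $\cU_\cA$. It also gives minors of a concatenation when the patterns agree on one side of a narrowest layer. Theorem~\ref{thm:main} needs no such agreement and gives the whole ideal. Finkel, Fu and Wu~\cite{FFW} determine the ideal for shallow networks when the patterns are connected by single-neuron changes that involve every neuron. The types are then linearly independent, which is the simplest case of Theorem~\ref{thm:more}.

\subsubsection{Determinantal ideals}
The set-theoretic argument in~\cite[Section~3]{AGHMY} identifies the variety with the orbit closure of one matrix pencil. Deep pattern varieties need not have a dense orbit (Example~\ref{ex:deep}), so we argue by induction on the layers. To pass from sets to ideals, we follow the plan of~\cite[Section~4]{AGHMY}: Cohen--Macaulayness and generic reducedness in one matrix format, and then inheritance, as for secant varieties in~\cite{LW}. The statement on singularities rests on theorems of Bobi\'nski--Zwara~\cite{BZ} and Boutot~\cite{Bou}.

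\subsubsection{Rank inequalities and degenerations}
Ranks of block matrices compute dimensions of Hom spaces between quiver representations; see Derksen, Klep, Makam and Vol\v{c}i\v{c}~\cite[Section~5]{DKMV}. These dimensions characterize orbit closures for extended Dynkin quivers by a theorem of Bongartz~\cite{Bon}, which we use for the positive half of Theorem~\ref{thm:more}. They do not characterize orbit closures of general matrix tuples, by an example of Carlson; see~\cite{Rie} and~\cite[Section~6]{DKMV}. The negative half of Theorem~\ref{thm:more} locates this failure among pattern varieties.

\subsection{Structure of the paper}
Section~\ref{sec:prelim} introduces the rank loci of Theorem~\ref{thm:main} and parametrizes them. Section~\ref{sec:set} shows that a hidden layer carries one such locus to another. Section~\ref{sec:ideal} treats ideals and singularities and completes the proof of Theorem~\ref{thm:main}. Section~\ref{sec:more} proves Theorem~\ref{thm:more}, and Section~\ref{sec:end} records what remains open.

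\section{Preliminaries}\label{sec:prelim}

\subsection{Definitions}

A ReLU network is a composition $g_L\circ\sigma\circ\cdots\circ\sigma\circ g_1$, where $g_\ell(x)=W^{(\ell)}x+\beta^{(\ell)}$, the matrix $W^{(\ell)}$ has size $n_\ell\times n_{\ell-1}$, and $\sigma$ takes positive parts. It is \emph{without biases} if all $\beta^{(\ell)}$ are fixed to be zero. An \emph{activation pattern} $A$ consists of a vector $A^\ell\in\{0,1\}^{n_\ell}$ for each hidden layer. Replacing the $\ell$-th copy of $\sigma$ by $\diag(A^\ell)$ gives an affine map. For a tuple $\cA$ of patterns, $\cU_\cA$ is the closure of the set of resulting tuples of maps, as the parameters range over $\CC$. This set is constructible, so its Zariski and Euclidean closures agree. As in~\cite{AGHMY,AM}, the parameters are not required to realize the patterns.

Until Section~\ref{sec:more} there are two patterns. The last bias shifts $u$ and $v$ by an arbitrary common vector. With biases, the pattern variety is therefore the product of $\CC^{n_L}$ with the closure of the set of triples $(X,Y,z)$. We drop the first factor and call the second $\cU_\cA$.

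Set $\eps=1$ with biases and $\eps=0$ without. A \emph{triple} of format $m\times n$ consists of $X,Y\in\CC^{m\times n}$ and $z\in\CC^{m\times\eps}$. Let $\br=(r_1,r_2,r_3,p,q)$ be any tuple of nonnegative integers. We write $I(\br)$ for the ideal generated by the five families in Theorem~\ref{thm:main}, and $\cV(\br)$ for its zero set; the format is arbitrary unless specified. We call $\br$ \emph{admissible} if
\[
\max\{r_1,r_2\}\le\min\{p,q\}\qquad\text{and}\qquad p+q\le r_1+r_2+r_3.
\]
Admissibility implies
\begin{equation}\label{eq:triangle}
q\le r_1+r_3\qquad\text{and}\qquad q\le r_2+r_3.
\end{equation}

\begin{example}\label{ex:deep}
Take the architecture $(6,6,3,6,6)$ without biases, with $(a_\ell,b_\ell,c_\ell)$ equal to $(1,0,5)$, $(0,0,3)$ and $(1,1,4)$. Then~\eqref{eq:ranks} gives $\br=(3,3,3,5,4)$. The patterns differ on both sides of the narrow layer, and both concatenation families are needed. Indeed, a general pair with a common three-dimensional row space violates only family~4, and its transpose violates only family~5.

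For the architecture $(2,2,2,2)$ without biases and with $(1,0,1)$ in both hidden layers, Theorem~\ref{thm:main} gives $\cU_\cA=\{\det Y=0\}$. The invariant $\tr(X^{-1}Y)$ is not constant on this variety, so it has no dense $\GL_2\times\GL_2$-orbit.
\end{example}

\subsection{A parametrization of the rank loci}

Fix an admissible $\br$. Let $E=E_1\oplus E_2\oplus E_3$ be a space of row vectors whose summands have dimensions $r_1,r_2,\eps$, and put $E_{12}=E_1\oplus E_2$. Consider matrices
\[
U=[U_1\mid U_2\mid z],\qquad V=\begin{bmatrix}V_1\\V_2\end{bmatrix},\qquad \widehat V=\begin{bmatrix}V&0\\0&I_\eps\end{bmatrix},
\]
with $U_i\in\CC^{m\times r_i}$ and $V_i\in\CC^{r_i\times n}$. The rows of $U$ lie in $E$. Define
\begin{gather*}
\mu(U,V)=(U_1V_1,\,-U_2V_2,\,z),\\
\Omega(\br)=\{(U,V):\rank U\le p,\ \rank V\le q,\ \rank U\widehat V\le r_3\}.
\end{gather*}

\begin{lemma}\label{lem:factor}
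We have $\mu(\Omega(\br))=\cV(\br)$.
\end{lemma}

\begin{proof}
Let $(X,Y,z)=\mu(U,V)$. Then $\rank X\le r_1$, $\rank Y\le r_2$ and $[X-Y\mid z]=U\widehat V$. The column space of $[X\mid Y\mid z]$ lies in that of $U$, and the sum of the row spaces of $X$ and $Y$ lies in that of $V$. This gives one inclusion. Conversely, given a point of $\cV(\br)$, take rank factorizations of $X$ and $-Y$ and pad them with zeros. The two containments are then equalities, so $(U,V)\in\Omega(\br)$.
\end{proof}

Put
\begin{equation}\label{eq:lambda}
\lambda=\min\{p,\dim E\},\qquad \rho=\min\{r_3,\,q+\eps,\,\lambda\}.
\end{equation}
A \emph{flag} for $\br$ is a pair of subspaces $K\subseteq\Lambda\subseteq E$ with $K\subseteq E_{12}$, $\dim\Lambda=\lambda$ and $\dim K=\lambda-\rho$. The flags form a Grassmann bundle $\cF$ over a Grassmannian of $E_{12}$. If $\rho\ge\eps$, then every $\lambda$-dimensional subspace of $E$ occurs as $\Lambda$. Otherwise $\Lambda=K$, and exactly those in $E_{12}$ occur. We say that $(U,V)$ is \emph{subordinate} to $(K,\Lambda)$ if the rows of $U$ lie in $\Lambda$, $KV=0$ and $\rank V\le q$.

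\begin{lemma}\label{lem:flags}
Let $\br$ be admissible.
\begin{enumerate}
\item The set $\Omega(\br)$ consists of the pairs subordinate to some flag. Both $\Omega(\br)$ and $\cV(\br)$ are irreducible.
\item The pairs subordinate to the flags in a Euclidean dense subset of $\cF$ are Euclidean dense in $\Omega(\br)$.
\item For a general flag, the projections $\Lambda\to E_1$ and $\Lambda\to E_2$ are surjective.
\end{enumerate}
\end{lemma}

\begin{proof}
A subordinate pair has $\rank U\le\lambda$ and $\rank U\widehat V\le\rho$, so it lies in $\Omega(\br)$. Conversely, let $(U,V)\in\Omega(\br)$. Choose a subspace of $E\widehat V$ that has dimension $\min\{r_3,\rank\widehat V\}$ and contains the rows of $U\widehat V$. Its preimage is either all of $E$ or has dimension
\[
r_3+r_1+r_2-\rank V\ge p.
\]
So the preimage contains a $\lambda$-dimensional subspace $\Lambda$ that contains the rows of $U$. Since $\dim\Lambda\widehat V\le\rho$ and the left kernel of $\widehat V$ lies in $E_{12}$, a suitable $K$ exists. In particular, $\cF$ is nonempty.

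The subordinate pairs form a bundle over $\cF$ whose fiber is the product of a vector space and a generic determinantal variety. Its total space is irreducible and maps onto $\Omega(\br)$, hence onto $\cV(\br)$. This proves~(1).

If $(U,V)$ is subordinate to one flag, then a pair $(Ug,hV)$ with $g,h$ near the identity is subordinate to any given nearby flag. This proves~(2). Finally, (3) holds because $\lambda\ge r_1,r_2$ and $\Lambda$ is general in $E$ or in $E_{12}$.
\end{proof}

\section{Set-theoretic equations via induction on the layers}\label{sec:set}

\subsection{The effect of one layer}

Fix $a,b,c\ge0$, and put $w=a+b+c$, $D_1=\diag(I_a,0_b,I_c)$ and $D_2=\diag(0_a,I_b,I_c)$. A \emph{masking} of a triple $(X',Y',z')$ of format $w\times n$ is any triple $(D_1X',D_2Y',z)$ in which $z$ agrees with $z'$ in the last $c$ rows. For an admissible $\br$, define $\br^+=(s_1,s_2,s_3,p^+,q^+)$ by
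\begin{equation}\label{eq:plus}
\begin{gathered}
s_1=\min\{r_1,a+c\},\qquad s_2=\min\{r_2,b+c\},\qquad s_3=r_3+a+b,\\
p^+=\min\{p+a+b,\,w\},\qquad q^+=\min\{q,\,w+r_3\}.
\end{gathered}
\end{equation}

The tuple $\br^+$ is admissible. Indeed, $s_1,s_2\le\min\{p,q,w\}$. According as $(s_1,s_2)$ equals $(r_1,r_2)$, $(a+c,r_2)$, $(r_1,b+c)$ or $(a+c,b+c)$, admissibility and~\eqref{eq:triangle} show that $s_1+s_2+s_3$ is at least $p+a+b+q$, $w+q$, $w+q$ or $2w+r_3$. Each of these is at least $p^++q^+$.

The next lemma distributes a general row space among the three kinds of neurons. In it, $E$, $\lambda$ and $\rho$ refer to $\br^+$.

\begin{lemma}\label{lem:split}
For a Euclidean dense set of flags $(K,\Lambda)$ for $\br^+$, we can write $\Lambda=P_1+P_2+P_3$, where $P_1\subseteq E_1\oplus E_3$, $P_2\subseteq E_2\oplus E_3$ and
\[
\dim P_1\le a,\qquad \dim P_2\le b,\qquad \dim P_3\le\min\{c,p\},\qquad \dim P_3/(P_3\cap K)\le r_3.
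\]
\end{lemma}

\begin{proof}
Put $\bar c=\min\{c,p\}$. Then $p^+=a+b+\bar c$. Since $r_1,r_2\le p$, we have $s_1\le a+\bar c$ and $s_2\le b+\bar c$. Take $\Lambda$ general among the subspaces that occur in flags. Let $P_1$ be spanned by $a$ general vectors of $\Lambda\cap(E_1\oplus E_3)$, and $P_2$ by $b$ general vectors of $\Lambda\cap(E_2\oplus E_3)$. We claim that $f=\dim(P_1+P_2)$ satisfies
\begin{equation}\label{eq:f}
\lambda\le f+\bar c\qquad\text{and}\qquad\rho\le f+r_3.
\end{equation}
Both inequalities follow from~\eqref{eq:lambda} if $f=a+b$ or $f=\dim E$.

Suppose that $\Lambda\ne E$, so that $\lambda=a+b+\bar c$. The two intersections have dimensions at least $\lambda-s_2\ge a$ and $\lambda-s_1\ge b$, and they meet in $\Lambda\cap E_3=0$. Hence $f=a+b$.

Suppose that $\Lambda=E$. If $P_i=E_i\oplus E_3$ for both $i$, then $f=\dim E$. Otherwise $P_1\cap P_2=0$, and $f$ is one of $a+b$, $s_1+\eps+b$ and $a+s_2+\eps$. By symmetry it remains to treat $f=s_1+\eps+b$. Then $f+\bar c\ge s_1+s_2+\eps=\lambda$, and~\eqref{eq:triangle} gives
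\[
f+r_3=\eps+\min\{r_1+r_3+b,\ w+r_3\}\ge\eps+q^+\ge\rho.
\]
This proves~\eqref{eq:f}.

Now let $K$ be a general subspace of $\Lambda_0=\Lambda\cap E_{12}$ of dimension $\lambda-\rho$. The flags obtained in this way are dense in $\cF$. We claim that
\begin{equation}\label{eq:transverse}
\dim\Lambda/(P_1+P_2+K)=\max\{0,\rho-f\}.
\end{equation}
This is clear if $\Lambda_0=\Lambda$ or $f=0$. Otherwise $\eps=1$ and $\Lambda$ is general in $E$. Then $\Lambda\cap(E_i\oplus E_3)$ is not contained in $E_i$ unless it is zero, so $P_1+P_2$ is not contained in the hyperplane $\Lambda_0$. It therefore meets $\Lambda_0$ in dimension $f-1$, and
\[
\dim(P_1+P_2+K)=1+\min\{\lambda-1,\ f-1+\lambda-\rho\}.
\]
This is~\eqref{eq:transverse}.

Choose inside $K$ a complement of $P_1+P_2$ in $P_1+P_2+K$, and extend it to a complement $P_3$ of $P_1+P_2$ in $\Lambda$. By~\eqref{eq:f} and~\eqref{eq:transverse}, we have $\dim P_3=\lambda-f\le\bar c$ and $\dim P_3/(P_3\cap K)\le r_3$.
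\end{proof}

\begin{proposition}\label{prop:layer}
Let $\br$ be admissible. In any format $m\times n$, the variety $\cV(\br^+)$ is the closure of the set of triples $(WX,WY,Wz)$, where $W\in\CC^{m\times w}$ and $(X,Y,z)$ is a masking of a point of $\cV(\br)$ of format $w\times n$.
\end{proposition}

\begin{proof}
Let $(X,Y,z)$ be a masking of $(X',Y',z')\in\cV(\br)$. Then $\rank X\le s_1$ and $\rank Y\le s_2$. The matrices $[X-Y\mid z]$ and $[X\mid Y\mid z]$ have $w$ rows, and only the first $a+b$ are changed by masking. Their ranks are thus at most $s_3$ and $p^+$. The rows of $X$ and $Y$ lie in the span of the rows of $X'$ and $Y'$. They also lie in the span of $a+c$ rows of $X$, $b$ rows of $Y$ and the rows of $X'-Y'$. Hence $\rank[X^\top\mid Y^\top]\le q^+$. Multiplying by $W$ increases none of these ranks, which proves one inclusion.

For the other, Lemmas~\ref{lem:factor} and~\ref{lem:flags} reduce us to a point $\mu(U,V)$, where $(U,V)$ is subordinate to a flag as in Lemma~\ref{lem:split}. Let $\widetilde U$ consist of $a$ rows spanning $P_1$, then $b$ rows spanning $P_2$, then $c$ rows spanning $P_3$. We have $U=W\widetilde U$ for some $W$. It therefore suffices to approximate $\mu(\widetilde U,V)$ by maskings of points of $\cV(\br)$.

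Since $s_i\le r_i$ for $i=1,2$, we may pad $\widetilde U_i$ with zero columns and $V_i$ with zero rows, and work in the space $E$ of $\br$. Let $C$ be the matrix of the last $c$ rows of $\widetilde U$. By Lemma~\ref{lem:split}, $\rank C\le p$ and $\rank C\widehat V\le r_3$. Also $\rank V\le q^+\le q$. Thus $(C,V)\in\Omega(\br)$.

By Lemma~\ref{lem:flags}, an arbitrarily small change of $(C,V)$ makes it subordinate to a flag $(K',\Lambda')$ for $\br$ in which $\Lambda'$ projects onto $E_1$ and onto $E_2$. Make this change, leaving the other rows of $\widetilde U$ fixed. Form $U'$ from $\widetilde U$ as follows. Replace each of the first $a$ rows by a vector of $\Lambda'$ with the same $E_1$-component, and each of the next $b$ rows by a vector of $\Lambda'$ with the same $E_2$-component. Then $(U',V)$ is subordinate to $(K',\Lambda')$, so $\mu(U',V)\in\cV(\br)$. We have $D_1U'_1=\widetilde U_1$ and $D_2U'_2=\widetilde U_2$, and the last $c$ rows of $U'$ and $\widetilde U$ agree. Hence $\mu(\widetilde U,V)$ is a masking of $\mu(U',V)$.
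\end{proof}

\subsection{The set-theoretic equality}

\begin{theorem}\label{thm:set}
The tuple $\br$ in~\eqref{eq:ranks} is admissible, and $\cU_\cA=\cV(\br)$.
\end{theorem}

\begin{proof}
Let $X_\ell x+u_\ell$ and $Y_\ell x+v_\ell$ be the outputs of $g_\ell$ under the two patterns, and put $z_\ell=u_\ell-v_\ell$. For $\ell=1$, the triples $(X_\ell,Y_\ell,z_\ell)$ are all triples $(W^{(1)},W^{(1)},0)$. They form $\cV(t,t,0,t,t)$ for $t=\max\{n_0,\dots,n_L\}$, and this tuple is admissible.

The next triple is obtained by multiplying $(D_1X_\ell,\,D_2Y_\ell,\,D_1u_\ell-D_2v_\ell)$ by $W^{(\ell+1)}$, where $D_1,D_2$ are the masks of layer $\ell$. The bias $\beta^{(\ell)}$, if present, shifts $u_\ell$ and $v_\ell$ without changing $(X_\ell,Y_\ell,z_\ell)$. So the first $a_\ell+b_\ell$ entries of $D_1u_\ell-D_2v_\ell$ are arbitrary, and the others are those of $z_\ell$. Thus exactly the maskings occur.

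Since this step is polynomial, it is compatible with taking closures. By Proposition~\ref{prop:layer}, each hidden layer applies the rule~\eqref{eq:plus}. The first yields $(a_1+c_1,\,b_1+c_1,\,d_1,\,n_1,\,n_1)$, and iterating yields~\eqref{eq:ranks}.
\end{proof}

\section{Defining ideals}\label{sec:ideal}

We now show that $I(\br)$ is prime for every admissible $\br$. We may assume that
\begin{equation}\label{eq:reduced}
p\le r_1+r_2+\eps,\qquad q\le r_1+r_2,\qquad r_3\le\min\{p,q+\eps\}.
\end{equation}
Indeed, lowering $p$ and $q$ to meet the first two bounds adds only minors that lie in the ideal of families~1 and~2, by Laplace expansion. Lowering $r_3$ afterwards to meet the third bound adds only minors that lie in the ideal of families~4 and~5, by Laplace expansion and the Cauchy--Binet formula. The first two bounds ensure that the resulting tuple is still admissible.

\subsection{The format $p\times q$}

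We use the standard facts on generic determinantal rings from~\cite{BV}.

\begin{lemma}\label{lem:core}
If $\br$ is admissible and satisfies~\eqref{eq:reduced}, then $I(\br)$ is prime in the format $p\times q$.
\end{lemma}

\begin{proof}
Families~4 and~5 are empty in this format. Put $Z_1=X$, $Z_2=Y$ and $Z_3=[X-Y\mid z]$, let $q_i$ be the number of columns of $Z_i$, and set
\[
\delta=p(2q+\eps)-\sum_{i=1}^3(p-r_i)(q_i-r_i).
\]
The tensor product of the three generic determinantal rings of $p\times q_i$ matrices of rank at most $r_i$ is Cohen--Macaulay of dimension $\delta+pq$. The ring $B=\CC[X,Y,z]/I(\br)$ is its quotient by $pq$ linear forms. Hence $\dim B\ge\delta$, and $B$ is Cohen--Macaulay if equality holds.

We construct a point at which the rank bounds are attained. Here $\lambda=p$ and $\rho=r_3$. Take a general flag, and let the rows of $U$ be a basis of $\Lambda$. Then $U_1$ and $U_2$ have full column rank. Since $\dim K=p-r_3\le r_1+r_2-q$, we can choose $V$ so that its left kernel $\Delta$ is a general subspace of codimension $q$ in $E_{12}$ containing $K$. As $K$ is general and $r_1,r_2\le q$, we have $\Delta\cap E_1=\Delta\cap E_2=0$. So $V_1$ and $V_2$ have full row rank. The space $(\Lambda\cap E_{12})/K$ has dimension $\max\{r_3-\eps,0\}\le q$, so $\Delta\cap\Lambda=K$. Thus the point $(X^0,Y^0,z^0)=\mu(U,V)$ satisfies
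\[
\rank Z_i^0=r_i\quad(i=1,2,3),\qquad \rank[X^0\mid Y^0\mid z^0]=p.
\]

At this point, the differentials of the minors of $Z_i$ span the space of linear forms $\tr(F_iZ_i)$ with $F_iZ_i^0=0$ and $Z_i^0F_i=0$. It has dimension $(p-r_i)(q_i-r_i)$. Suppose that $\sum_i\tr(F_iZ_i)=0$. Comparing coefficients gives $F_1=-F_2$ and shows that $F_3$ is $F_2$ followed by $\eps$ zero rows. Then $F_2[X^0\mid Y^0\mid z^0]=0$, and so all $F_i$ vanish. The three spaces are therefore independent, and the Zariski tangent space of $\operatorname{Spec}B$ at our point has dimension $\delta$.

Since $\cV(\br)$ is irreducible, it follows that $\dim B=\delta$ and that our point is regular. So $B$ is Cohen--Macaulay and generically reduced, hence reduced, hence a domain.
\end{proof}

\subsection{Inheritance to all formats}

\begin{theorem}\label{thm:prime}
If $\br$ is admissible, then $I(\br)$ is prime in every format $m\times n$.
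\end{theorem}

\begin{proof}
Assume~\eqref{eq:reduced}. Setting extra rows and columns to zero is a retraction of polynomial rings that maps the ideal of a larger format into the ideal of a smaller one. So the smaller ideal is the contraction of the larger, and we may assume $m\ge p$ and $n\ge q$.

The ideals $I(\br)$ and $\sqrt{I(\br)}$ are polynomial representations of $\GL_m\times\GL_n$, and the second is prime by Lemma~\ref{lem:flags}. By complete reducibility, it suffices to show that each highest weight vector $f\in\sqrt{I(\br)}$ lies in $I(\br)$. Let its weight be the pair of partitions $(\alpha,\beta)$.

In the Cauchy decomposition for a generic matrix, the ideal of $(t+1)$-minors is the sum of the components indexed by partitions with more than $t$ parts~\cite[Section~11]{BV}. So $f$ lies in the ideal of family~4 if $\alpha$ has more than $p$ parts. Since $\GL_n$ fixes $z$, it lies in the ideal of family~5 if $\beta$ has more than $q$ parts. In the remaining case, the weight shows that $f$ involves only variables of the format $p\times q$. It vanishes on $\cV(\br)$ in that format, so $f\in I(\br)$ by Lemma~\ref{lem:core}.
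\end{proof}

\subsection{Singularities}

\begin{proposition}\label{prop:sing}
If $\br$ is admissible, then $\cV(\br)$ has rational singularities. In particular, it is normal and Cohen--Macaulay.
\end{proposition}

\begin{proof}
The matrices $V$, $[U_1\mid U_2]$ and $z$ form a representation
\[
\CC^n\longrightarrow\CC^{r_1+r_2}\longrightarrow\CC^m\longleftarrow\CC^\eps
\]
of a quiver of type $A_4$. The variety $\Omega(\br)$ is closed, irreducible and stable under base change. As there are finitely many orbits, it is an orbit closure. Orbit closures for quivers of type $A$ have rational singularities over $\CC$~\cite[Theorem~1.1]{BZ}.

By the first fundamental theorem of invariant theory, the entries of $\mu$ generate the invariants of the subgroup $\GL_{r_1}\times\GL_{r_2}$ of $\GL_{r_1+r_2}$. By reductivity and Lemma~\ref{lem:factor},
\[
\CC[\cV(\br)]=\CC[\Omega(\br)]^{\GL_{r_1}\times\GL_{r_2}}.
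\]
Rational singularities pass to quotients of affine varieties by reductive groups~\cite{Bou}.
\end{proof}

Theorems~\ref{thm:set} and~\ref{thm:prime} and Proposition~\ref{prop:sing} together prove Theorem~\ref{thm:main}.

\section{More than two activation patterns}\label{sec:more}

Networks in this section are shallow and without biases. A \emph{configuration} is a finite family $S$ of vectors in a complex vector space $H$. For a vector $\bfm=(m_v)_{v\in S}$ of nonnegative integers, put
\[
\cU(\bfm)=\overline{\Big\{\sum_{v\in S}v\otimes C_v:\rank C_v\le m_v\Big\}}\subseteq H\otimes\CC^{n_2\times n_0}.
\]
For $S\subseteq\{0,1\}^k$ this is the pattern variety. The inequalities~\eqref{eq:block} for a tensor $T$ say that
\[
\rank\,(\Theta\otimes\mathrm{id})(T)\le\sum_v m_v\rank\Theta(v)
\]
for every linear map $\Theta$ from $H$ to a space of matrices. Both descriptions are unchanged by rescaling the vectors and are compatible with linear changes of coordinates. Padding $T$ with zero rows and columns affects neither the inequalities nor membership in $\cU(\bfm)$. We may thus take $n_0=n_2=n$ and enlarge $n$ at will.

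\subsection{Configurations for which ranks suffice}

We use the following theorem of Bongartz~\cite{Bon}. Let $M$ and $N$ be complex representations of an extended Dynkin quiver with the same dimension vector. Then $N$ lies in the orbit closure of $M$ if and only if $\dim\operatorname{Hom}(Q,M)\le\dim\operatorname{Hom}(Q,N)$ for all representations $Q$.

\begin{proposition}\label{prop:diamond}
For the vectors $e_1,e_2,e_3,e_4$ and $e_0=e_1+e_2$ in $\CC^4/\CC(1,1,1,1)$, the block rank inequalities cut out $\cU(\bfm)$ for every $\bfm$.
\end{proposition}

\begin{proof}
A tensor is a quadruple $T=(T_1,\dots,T_4)$ of matrices, up to adding a common matrix. It is attained by the parametrization exactly when there are matrices $F,F'$ with
\begin{equation}\label{eq:tree}
\rank(T_i-F)\le m_i\ \ (i=1,2),\quad \rank(T_i-F')\le m_i\ \ (i=3,4),\quad \rank(F-F')\le m_0.
\end{equation}
Take $n\ge\sum m_i$. Let $T^0$ be the attained point whose summands $C_i$ are diagonal projections of rank $m_i$ with disjoint supports. Every block rank inequality is an equality at $T^0$.

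Let $\Gamma(T)$ be the representation of the four subspace quiver $\widetilde D_4$ given by the maps $\CC^n\to\CC^{2n}$, $x\mapsto(x,T_ix)$. Let $Q=(h_i:Q_i\to Q_0)_{i=1}^4$ be any representation. Write $h:\bigoplus_{i=1}^4 Q_i\to Q_0$ for the sum of its maps, $\kappa_i:\ker h\to Q_i$ for the projections, and $\Theta_i=h_i\kappa_i$. A morphism $Q\to\Gamma(T)$ is a pair of maps $f,g:Q_0\to\CC^n$ with $gh_i=T_ifh_i$ for all $i$. Given $f$, such a $g$ exists exactly when $\sum T_if\Theta_i=0$. Therefore
\[
\dim\operatorname{Hom}(Q,\Gamma(T))=n\dim Q_0+n\dim\operatorname{coker}h-\rank\sum_i\Theta_i^\top\otimes T_i.
\]
Since $\sum\Theta_i=0$, the last term is the left side of a block rank inequality.

If $T$ satisfies all these inequalities, Bongartz's theorem places $\Gamma(T)$ in the orbit closure of $\Gamma(T^0)$. So some $\gamma\in\GL_{2n}$ moves the graphs of the $T_i^0$ as close as we wish to the graphs of the $T_i$. Let $F,F'$ satisfy~\eqref{eq:tree} for $T^0$. After perturbing $\gamma$, the images of the graphs of all six matrices are again graphs. The rank of a difference of two matrices is $n$ minus the dimension of the intersection of their graphs. Hence the six new matrices satisfy~\eqref{eq:tree}, and $T\in\cU(\bfm)$.
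\end{proof}

\subsection{A convexity obstruction}

Call a configuration \emph{nonconvex} if there are a tensor $T$ and multiplicity vectors with $\bfm'+\bfm''=2\bfm$ such that
\[
T\in\cU(\bfm')\cap\cU(\bfm'')\qquad\text{and}\qquad T\notin\cU(\bfm).
\]
A \emph{minor} of $S$ consists of the images of some vectors of $S$ modulo the span of some others.

\begin{lemma}\label{lem:convex}
If $S$ has a nonconvex minor, then for some $\bfm$ and all large $n$ the block rank inequalities do not cut out $\cU(\bfm)$.
\end{lemma}

\begin{proof}
Extend the three multiplicity vectors by the matrix size on the vectors that are factored out, and by zero on the unused vectors. The three varieties for $S$ are then the preimages of those for the minor. So any lift of $T$ shows that $S$ is nonconvex. The right side of~\eqref{eq:block} is linear in $\bfm$. Averaging the inequalities for $\bfm'$ and $\bfm''$ shows that the lift satisfies those for $\bfm$.
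\end{proof}

We exhibit four nonconvex configurations. The first comes from the three patterns $(1,0,1,1,0)$, $(0,1,1,0,1)$ and $(0,0,0,1,1)$.

\begin{lemma}\label{lem:three}
The configuration $e_1,\ e_2,\ e_1+e_2,\ e_1+e_3,\ e_2+e_3$ in $\CC^3$ is nonconvex.
\end{lemma}

\begin{proof}
Use the coordinates $(P,Q,N)=(M_1+M_2-M_3,\ M_1-M_2+M_3,\ 2M_3)$. After rescaling the last three summands, the parametrization is
\[
(P,Q,N)=(C_1+C_2+C_3,\ \ C_1-C_2+C_4,\ \ C_4+C_5).
\]
Let $T=(I_3,Q_0,N_0)$, where
\[
Q_0=\diag(1,0,-1),\qquad N_0=\frac12\begin{pmatrix}3&1&-1\\2&0&-2\\1&-1&-3\end{pmatrix}.
\]
The matrix $N_0$ has rank two, and $(1,-2,1)$ spans both its left and its right kernel. The matrix $Q_0-N_0$ has eigenvalues $1,0,-1$, with eigenvectors $(0,1,1)$, $(1,0,1)$, $(1,1,0)$. Taking $(C_4,C_5)$ to be $(0,N_0)$ or $(N_0,0)$, and $C_1,C_2,C_3$ to be spectral projections, we get
\[
T\in\cU(1,1,1,0,2)\cap\cU(1,1,1,2,0).
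\]

Suppose that $T$ is the limit of a sequence of triples $(P,Q,N)$ with all $C_i$ of rank at most one. Multiplying on both sides by matrices that tend to the identity, we may assume $P=I_3$ and $Q=\diag(h_1,h_2,h_3)$ along the sequence. Then $C_1,C_2,C_3$ are the projections of a direct sum decomposition, so $\det(xI-Q+C_4)=x^3-x$. Setting $x=h_i$ and using $\rank C_4\le1$ gives
\[
(C_4)_{ii}\prod_{j\ne i}(h_i-h_j)=h_i^3-h_i.
\]
So the diagonal of $C_4$ tends to zero.

The norm of $C_4$ is eventually bounded away from zero, since otherwise $N_0$ would be a limit of matrices $C_5$ of rank at most one. A subsequence of $C_4/\|C_4\|$ therefore tends to a nonzero matrix $\xi\eta^\top$ with zero diagonal. Eventually $N=C_4+C_5$ has rank two, so $C_4$ annihilates both kernels of $N$. Hence $\xi$ and $\eta$ are annihilated by $(1,-2,1)$, and each has at least two nonzero coordinates. Then $\xi_i\eta_i\ne0$ for some $i$, a contradiction. Thus $T\notin\cU(1,1,1,1,1)$.
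\end{proof}

\begin{lemma}\label{lem:five}
A circuit of size five is nonconvex.
\end{lemma}

\begin{proof}
After rescaling, the circuit is $e_1,\dots,e_5$ in $\CC^5/\CC(1,\dots,1)$. Take $n=2$, so that a tensor is a quintuple of $2\times2$ matrices up to a common shift. For singular $C_1,\dots,C_5$, the matrix $\big(\det(C_i-C_j)\big)_{i,j}$ is a multiple of their Gram matrix for the quadratic form $\det$ on the four-dimensional space $\CC^{2\times2}$. Hence $\big(\det(T_i-T_j)\big)_{i,j}$ is singular on $\cU(1,1,1,1,1)$.

Let $T_1=0$ and $T_2=I_2$, and let $T_3,T_4,T_5$ be the orthogonal projections onto three distinct real lines. Then $T\in\cU(0,2,1,1,1)$, and subtracting $I_2$ shows that $T\in\cU(2,0,1,1,1)$. The matrix $\big(\det(T_i-T_j)\big)_{i,j}$ is block diagonal, with determinant $-2\prod_{3\le i<j\le5}\det(T_i-T_j)$. Each of these three differences is nonzero, real symmetric and traceless, so it is invertible. Thus $T\notin\cU(1,1,1,1,1)$.
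\end{proof}

For a graph $G$ on $\{1,\dots,t\}$, write each edge as $e=ij$ with $i<j$. Let $S_G$ be the image of the standard basis of $\CC^{\mathrm{edges}}$ modulo the subspace of vectors $(x_i-x_j)_{e=ij}$, where $x\in\CC^t$.

\begin{lemma}\label{lem:graphs}
If $G$ is the complete graph on four vertices, or the triangle with every edge doubled, then $S_G$ is nonconvex.
\end{lemma}

\begin{proof}
Divide the edges into pairs called \emph{inner}, \emph{thin} and \emph{thick}. For the complete graph these are $\{12,34\}$, $\{13,24\}$ and $\{14,23\}$. For the doubled triangle, the two edges $12$ are inner, and each of $13$ and $23$ has one thin and one thick copy. In both graphs, deleting a vertex $i$ leaves a cycle $G-i$ of length $t-1$. It consists either of the two inner edges, or of one thin edge, one thick edge and possibly one inner edge.

\medskip\noindent\emph{Step 1: a system of subspaces.}
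Let $P',P'',Q',Q''$ be two-dimensional spaces. Put $\Xi_i=P'\oplus P''$ for $i\le2$ and $\Xi_i=Q'\oplus Q''$ for $i\ge3$. To each edge $e=ij$ we attach a four-dimensional subspace $R_e\subseteq\Xi_i\oplus\Xi_j$. For the two inner edges, take the graphs of $\mathrm{id}$ and $-\mathrm{id}$. For the other edges, take $R_e=R'_e\oplus R''_e$ with general $R'_e\subseteq P'\oplus Q'$ and $R''_e\subseteq P''\oplus Q''$. Their dimensions are $(1,3)$ if $e$ is thin and $(3,1)$ if $e$ is thick. This system has two properties.
\begin{itemize}
\item[(a)] If vectors $\xi_j\in\Xi_j$, for $j\ne i$, satisfy $(\xi_j,\xi_l)\in R_e$ for all edges $e=jl$ of $G-i$, then they are all zero.
\item[(b)] There are no two-dimensional subspaces $J_i\subseteq\Xi_i$ with $\dim R_e\cap(J_i\oplus J_j)\ge2$ for all edges $e=ij$.
\end{itemize}
Property~(a) holds because $\mathrm{id}$ and $-\mathrm{id}$ agree only at zero, and a general hyperplane does not contain a given line.

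For~(b), call a subspace $J'\subseteq P'\oplus Q'$ \emph{split} if it is the sum of a subspace of $P'$ and a subspace of $Q'$. Consider $\sum_e\dim(J'\cap R'_e)$, taken over the two lines and two hyperplanes $R'_e$. For split $J'$ of dimension $1$, $2$ or $3$, this sum is at most $1$, $3$ or $5$, respectively. Indeed, it equals $0$, $2$ or $4$ plus the number of lines contained in $J'$ and of hyperplanes containing $J'$. By generality, at most one such containment holds. So the sum is less than $2\dim J'$ unless $J'$ is zero or the whole space, in which cases it equals $2\dim J'$. The same is true in $P''\oplus Q''$.

Given subspaces as in~(b), the inner edges force $J_1=J_2$, and $J_3=J_4$ if $t=4$. Put $J=J_1\oplus J_3$. Let $J'$ be its intersection with $P'\oplus Q'$, and $J''$ its projection to $P''\oplus Q''$. Both are split, their dimensions add up to four, and
\[
2\le\dim(J\cap R_e)\le\dim(J'\cap R'_e)+\dim(J''\cap R''_e)
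\]
for every thin or thick edge. Summing over these four edges shows that one of $J',J''$ is zero. But then the right side is $1$ for some edge. This proves~(b).

\medskip\noindent\emph{Step 2: the tensor.}
Each $R_e$ meets $B_i\oplus B_j$ trivially for general planes $B_i\subseteq\Xi_i$ and $B_j\subseteq\Xi_j$. This is clear for inner edges. For the others, $R_e\cap\Xi_i$ is a line and the projection of $R_e$ to $\Xi_i$ has dimension three. So $R_e\cap(B_i\oplus\Xi_j)$ has dimension two and projects injectively to $\Xi_j$, and a general $B_j$ misses its image.

Choose general identifications $\Xi_i=\CC^2\oplus\CC^2$, independently for each $i$, with coordinates $(x_i,y_i)$. By the previous paragraph, $R_e$ is given by $(y_i,y_j)=\pi_e(x_i,x_j)$ for a $4\times4$ matrix $\pi_e$. If $J_i$ is the graph of a $2\times2$ matrix $\tau_i$, then
\begin{equation}\label{eq:graph}
\dim R_e\cap(J_i\oplus J_j)=4-\rank\big(\pi_e-\diag(\tau_i,\tau_j)\big).
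\end{equation}
Let $n=2t$, and divide $n\times n$ matrices into blocks of size two. Let $T_e$ equal $\diag(I_2,-I_2)\,\pi_e$ in block rows and columns $i,j$, and zero elsewhere. The family $(T_e)$ represents a tensor $T$. Replacing each $\pi_e$ by $\pi_e-\diag(\tau_i,\tau_j)$ does not change $T$.

Choose the $\tau_i$ whose graphs are the summands $P'$ and $Q'$. By~\eqref{eq:graph}, $T\in\cU(\bfm')$, where $\bfm'$ is $2,3,1$ on inner, thin and thick edges. The summands $P''$ and $Q''$ give $\bfm''$ with values $2,1,3$. It remains to show that $T\notin\cU(2,\dots,2)$.

\medskip\noindent\emph{Step 3: excluding limits.}
Let $N_i$ be the signed sum of the $T_e$ around the cycle $G-i$. Its $i$-th block row and column vanish, and the remaining submatrix is invertible. Indeed, if $(x_j)_{j\ne i}$ is in the kernel of that submatrix, then the two edges of the cycle at $j$ assign the same value to $y_j$, and~(a) applies.

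Suppose that a sequence of families $(C_e)$ with $\rank C_e\le2$ represents tensors tending to $T$. Then the signed sum of the $C_e-T_e$ around any cycle tends to zero. The signed sum of the $C_e$ around $G-i$ has rank at most $2(t-1)$ and tends to $N_i$. So eventually its rank is $2(t-1)$, and its left and right kernels tend to the $i$-th coordinate plane. Multiplying on both sides by matrices that tend to the identity, we may assume that they equal this plane, for all $i$. Since ranks add in this sum, each summand annihilates both kernels. Thus $C_e$ is supported in block rows and columns $i,j$ when $e=ij$.

Summing around a triangle through $e$ shows that the off-diagonal blocks of $C_e-T_e$ tend to zero. Any two edges at a vertex $i$ lie on a common cycle, and summing around it compares their $i$-th diagonal blocks. It follows that, on its support,
\[
C_e=\diag(I_2,-I_2)\big(\widetilde\pi_e-\diag(\tau_i,\tau_j)\big),\qquad\widetilde\pi_e\to\pi_e,
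\]
for sequences $\tau_i$ that do not depend on the edge. Along a subsequence, the graphs of the $\tau_i$ converge in the Grassmannian to planes $J_i$. By~\eqref{eq:graph} for $\widetilde\pi_e$ and semicontinuity, these planes contradict~(b).
\end{proof}

\subsection{The classification}

\begin{proof}[Proof of Theorem~\ref{thm:more}]
A subspace of $\CC^k$ of dimension $r$ projects isomorphically onto some $r$ coordinates. So a component of $S$ of rank $r$ is linearly equivalent to a subset of $\{0,1\}^r$. In particular, a component of rank at most two is a single vector or a circuit of size three, and a diamond has rank three.

Assume the second condition. Up to scaling and linear equivalence, each component is part of the configuration in Proposition~\ref{prop:diamond}. That proposition allows zero multiplicities, so it applies to each component. The span of $S$ is the direct sum of the spans of the components, and $\cU(\bfm)$ is the product of the corresponding varieties. Let $T$ satisfy~\eqref{eq:block}. Linear forms $\Theta$ that vanish on $S$ show that $T\in\operatorname{span}(S)\otimes\CC^{n\times n}$. Maps $\Theta$ that vanish on all components but one show that each summand of $T$ satisfies the inequalities of its component. Hence $T\in\cU(\bfm)$.

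For the converse, by Lemma~\ref{lem:convex} it suffices to find a nonconvex minor in any connected $S$ that is not on the list.

\medskip\noindent\emph{Rank three.}
Up to sign, the nonzero vectors of $\{0,1\}^3$ are four \emph{corners} $w_1,\dots,w_4$ with sum zero and three \emph{diagonals} $w_1+w_j$. Permuting the corners preserves this configuration up to sign. Three diagonals and two corners form the configuration of Lemma~\ref{lem:three}. Four corners and two diagonals, say $d=w_1+w_2$ and $d'=w_1+w_3$, form $S_G$ for the complete graph. Indeed, their relations are spanned by
\[
w_1+w_2-d,\qquad w_3+w_4+d,\qquad d'-w_1-w_3,\qquad -d'-w_2-w_4,
\]
which are the signed stars of its four vertices. If $S$ contains neither configuration and has at least five elements, then it consists of four corners and one diagonal, or three corners and two diagonals. Both are diamonds. A connected configuration of rank three with fewer elements is a circuit of size four.

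\medskip\noindent\emph{Rank at least four.}
We show that some minor is a circuit of size five or is $S_G$ for the doubled triangle; compare Murty's work on minimally connected matroids~\cite{Mur}. Choose a basis in $S$, and join two basis vectors if both lie in the support of some vector of $S$. This graph is connected. Choose four vertices $e_1,\dots,e_4$ that induce a connected subgraph, and factor out the other basis vectors. In the quotient, take a smallest set of vectors of $S$ whose supports connect $\{1,2,3,4\}$. It has at most three elements.

If it has one element, this vector and the $e_i$ form a circuit of size five.

If it has two elements $u,v$, then the relations among $u,v,e_1,\dots,e_4$ are
\[
xu+yv-\sum_i(xu_i+yv_i)e_i=0.
\]
The coefficients are six nonzero linear forms in $x,y$. Since the two supports overlap, they fall into at least three proportionality classes. If some form is alone in its class, the other five vectors form a circuit. Otherwise there are three classes of size two, and rescaling gives $S_G$ for the doubled triangle.

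If it has three elements, then by minimality their supports have size two and are the edges of a tree. If the tree is a path, the three vectors and the basis vectors at its ends form a circuit of size five. If it is a star with center $1$, we may rescale so that the vectors are $e_1-e_j$ for $j=2,3,4$. Together with $e_2,e_3,e_4$, they form $S_G$ for the doubled triangle.

Lemmas~\ref{lem:three}, \ref{lem:five} and~\ref{lem:graphs} now complete the proof.
\end{proof}

\section{Conclusion and future work}\label{sec:end}

Theorem~\ref{thm:main} settles the problem of finding defining equations for two activation patterns. For more patterns, Theorem~\ref{thm:more} is set-theoretic. If every component of $S$ has rank at most two, then the variety is a product of determinantal and two-block varieties, so the minors from~\eqref{eq:block} generate its ideal. We do not know whether they do for a circuit of size four or a diamond. These are the only cases left in the ideal-theoretic version of the classification.

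For all other sets of types, some multiplicities require equations that are not block rank bounds, such as the determinant in Lemma~\ref{lem:five}. It would be useful to have a general source of such equations. The classification for deep networks with three or more patterns remains open, as does the Gr\"obner basis problem of~\cite[Section~6.2]{AGHMY}.

\end{document}
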